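\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\NN}{\mathbb N}

\begin{document}
\title{On the Fundamental Solution of the Linearized Coagulation Equation for General Homogeneous Kernels.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When the kernel $K$ is symmetric and homogeneous of degree $\lambda$, the Smoluchowski equation
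\begin{equation}\label{smol}
\partial_t f=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy
\end{equation}
has the formal stationary solution $G(x)=x^{-(3+\lambda)/2}$, which carries a constant flux of mass towards large sizes (cf.\ \cite{CRZ}). For $K=x^\alpha y^\beta+x^\beta y^\alpha$ this flux is finite exactly when $|\alpha-\beta|<1$ (cf.\ \cite{FLNV}). If $\lambda>1$, $G$ is the tail that solutions are expected to have after gelation.

Escobedo and Vel\'azquez \cite{EV} obtained the fundamental solution of the linearization of \eqref{smol} around $G$, and its asymptotics, for
\begin{equation}\label{prod}
K(x,y)=(xy)^{\lambda/2},\qquad 1<\lambda<2 .
\end{equation}
They used it in \cite{EV2,EV3} to construct, locally in time, classical solutions of \eqref{smol} that lose mass. We know of no corresponding theorem for a wider class of kernels, and two works suggest that there are obstructions. Herrmann, Niethammer and Vel\'azquez \cite{HNV} found, by formal and numerical arguments, that $G$ is unstable for $\lambda=1$ when $K$ is concentrated near the diagonal. Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV} constructed kernels for which oscillating constant flux solutions bifurcate from $G$.

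Our purpose is to decide for which kernels the theorem of \cite{EV} holds, and to give it in optimal form. We allow every real $\lambda$, and smooth kernels that behave like $x^\alpha y^\beta$ for $y\ll x$, with $|\alpha-\beta|<1$. The results are the following.
\begin{itemize}
\item For $\lambda\ne1$, the fundamental solution exists and is unique if and only if a certain winding number vanishes. For $\lambda=1$ no condition is needed.
\item The winding number vanishes whenever $|x\partial_xK-y\partial_yK|\le K$. This covers $x^\alpha y^\beta+x^\beta y^\alpha$ in the whole range $|\alpha-\beta|<1$, and positive sums of such kernels of the same degree, such as the Brownian kernel.
\item For these sums and $\lambda\neq1$ we determine the size of the solution in every region of the $(t,x)$ plane, and show that the exponents are optimal. For $\lambda>1$ the decay rate in time is in general given by a transcendental equation, and it is discontinuous at $\alpha=\beta$.
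\item Some condition on $K$ is necessary. For every $\lambda>1$ there is a smooth kernel comparable to $(xy)^{\lambda/2}$ that has no fundamental solution with the decay required in \cite{EV}.
\end{itemize}
We do not treat the nonlinear equation, nor kernels so strongly suppressed for $y\ll x$ that $\beta-\alpha\ge1$.

The reduction to a difference equation in the complex plane, and the representation formula \eqref{Htau}, are those of \cite{EV}, which follows \cite{BZ,EMV}. The idea that a winding number governs existence and uniqueness near a Kolmogorov spectrum is due to Balk and Zakharov \cite{BZ}, for the kinetic equations of wave turbulence. Difference equations of the same type define the Bernstein-gamma functions of \cite{PS}. In place of the stationary phase analysis of \cite{EV} we use a single estimate, Lemma \ref{key}, which needs no explicit formula for the symbol.

Section \ref{S2} contains the statements. The symbol is studied in Section \ref{S3} and the difference equation in Section \ref{S4}. Existence and uniqueness are proved in Section \ref{S5}, and the asymptotics in Section \ref{S6}. Section \ref{S7} concerns the flux of mass. Two technical proofs are left to the Appendix.

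\section{The Linearized Equation}\label{S2}

We write $K(x,y)=(xy)^{\lambda/2}k(y/x)$, where $k(y)=k(1/y)$ and $\lambda\in\mathbb R$.

\begin{defin}
The kernel is \emph{admissible} if $k\ge0$ is smooth on $(0,\infty)$ and has, as $y\to0$, an asymptotic expansion
\[
k(y)\sim\sum_{j\ge0}k_jy^{-\theta_j},\qquad k_0>0,\quad |\theta_0|<\tfrac12,\quad \theta_0>\theta_1>\cdots,
\]
which can be differentiated any number of times. The sum is finite, or else $\theta_j\to-\infty$.
\end{defin}

All kernels below are admissible. We set $\jp s=(1+|s|^2)^{1/2}$, $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and
\begin{gather*}
a=\frac{\lambda-1}2,\qquad \gamma=\frac12+\theta_0,\qquad \nu=\frac12-\theta_0,\qquad b=k_0|\Gamma(-\gamma)|,\\
m(y)=k(y)y^{-3/2},\qquad \ell(x)=m(x-1)\mathbf 1_{x>1}-m(x).
\end{gather*}
The right hand side of \eqref{smol} is $Q(f,f)$, where
\begin{multline*}
Q(f_1,f_2)=\int_0^{x/2}\bigl[K(x-y,y)f_1(x-y)-K(x,y)f_1(x)\bigr]f_2(y)\,dy\\
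-f_1(x)\int_{x/2}^\infty K(x,y)f_2(y)\,dy .
\end{multline*}
The linearized problem is
\begin{equation}\label{lin}
\partial_tg=L(g):=Q(G,g)+Q(g,G),\qquad g(0,x)=\delta(x-1).
\end{equation}
A Dirac mass at $x_0$ is reduced to this case by the scaling $x_0^{-1}g(tx_0^a,x/x_0)$. The adjoint of $L$ is
\[
L^*\psi(x)=x^a\int_0^\infty m(y)\bigl[\psi(x+xy)-\psi(x)-\psi(xy)\bigr]dy .
\]
Thus $L^*x^{1-z}=-\phi(z)x^{1+a-z}$, where
\begin{equation}\label{phi}
\phi(z)=\int_0^\infty m(y)\bigl[1+y^{1-z}-(1+y)^{1-z}\bigr]dy,\qquad |\Re z|<\nu .
\end{equation}

\begin{defin}
For $-\nu<\sigma\le\sigma'<\nu$, the class $\cX_{\sigma,\sigma'}$ consists of the functions $g$ on $(0,T)\times(0,\infty)$ with
\[
\int_0^T\!\!\int_0^\infty\frac{|g|}{G}\min(x^{-\sigma},x^{-\sigma'})\,\frac{dx}x\,dt<\infty .
\]
We write $\cX_\sigma=\cX_{\sigma,\sigma}$. Such a $g$ is a \emph{fundamental solution} if
\[
\iint g\,(\partial_t\psi+L^*\psi)\,dx\,dt+\psi(0,1)=0\qquad\text{for all }\psi\in C_c^\infty([0,T)\times(0,\infty)).
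\]
\end{defin}

A smooth solution in such a class satisfies \eqref{lin} pointwise for $t>0$. This follows by cutting off $y<\delta$ in $Q$, applying Fubini's theorem and letting $\delta\to0$. For the kernel \eqref{prod}, the bounds used in \cite{EV} are $g=O(x^{-3/2})$ at zero and $g=O(G)$ at infinity. A function that satisfies them uniformly in $t$, and is locally integrable up to $t=0$, lies in $\cX_\sigma$ for every $\sigma\in(0,\frac12)$.

By Proposition \ref{symb} below, $\phi$ is meromorphic in $\mathbb C$, positive on $(0,\nu)$, and asymptotic to $bz^\gamma$ in vertical strips. Let $\sigma\in(0,\nu)$ be such that $\phi\ne0$ on the line $\Re z=\sigma$. We take the continuous argument with $\arg\phi(\sigma)=0$ and define the integer $\kappa(\sigma)$ by
\[
\lim_{\xi\to+\infty}\arg\phi(\sigma+i\xi)=\frac{\pi\gamma}2+2\pi\kappa(\sigma).
\]

\begin{theo}\label{T1}
Let $\sigma\in(0,\nu)$ and suppose that $\phi\neq0$ on $\Re z=\sigma$.

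(i) If $(\lambda-1)\kappa(\sigma)<0$, there is no fundamental solution in $\cX_\sigma$, for any $T>0$.

(ii) If $(\lambda-1)\kappa(\sigma)>0$, there is a nonzero smooth solution in $\cX_\sigma$ with zero initial datum.

(iii) If $(\lambda-1)\kappa(\sigma)=0$, there is for every $T$ exactly one fundamental solution $g\in\cX_\sigma$. It is smooth for $t>0$. For some $\eps>0$, for $0<t\le1$ and for $x$ in a compact subset of $(0,\infty)$,
\begin{align}
|g(t,x)|&\le Ct\,\bigl(|x-1|+t^{1/\gamma}\bigr)^{-1-\gamma},\label{d1}\\
g(t,x)&=t\,\ell(x)+O\bigl(t^{1+\eps}|x-1|^{-1-\gamma(1+\eps)}\bigr).\label{d2}
\end{align}
As $t\to0$, $t^{1/\gamma}g(t,1+t^{1/\gamma}y)$ converges locally uniformly in $y$ to the one-sided stable density $S(y)$ with Laplace transform $\exp(-bz^\gamma)$.
\end{theo}

The global description of $g$ requires the following condition:
\begin{equation}\tag{H}\label{H}
\phi(i\xi)\ne0\ \text{ for real }\xi\neq0,\qquad \kappa(\sigma)=0\ \text{ for small }\sigma>0 .
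\end{equation}
Let $\lambda\ne1$, and let $\ord_z\phi$ be the order of $\phi$ at $z$, which is negative at a pole. For $\Re z>0$ we put
\[
d(z)=\sum_{j\in\NN_0,\ j|a|<\Re z}\ord_{z-j|a|}\phi,\qquad \omega=\inf\{\Re z:\ d(z)>0\}\in(0,\infty].
\]
So $\omega$ locates the first zero of $\phi$ in the right half plane that is not cancelled by a shifted pole. We call $\omega$ \emph{simple} if it is finite, $d(\omega)=1$, and $d\le0$ at the other points of the line $\Re z=\omega$. Finally let
\[
r=x^a,\qquad X=tr,\qquad p=\frac\nu{|a|},\qquad
(q_-,q_+)=\begin{cases}(0,\ \omega/|a|)&\text{if }\lambda>1,\\ (\omega/|a|,\ 0)&\text{if }\lambda<1.\end{cases}
\]

\begin{theo}\label{T2}
Let $\lambda\ne1$ and assume \eqref{H}. Let $g$ be the solution of Theorem \ref{T1} for small $\sigma>0$. If $\omega$ is not simple, replace it in $q_\pm$ by an arbitrary number in $(0,\omega)$. There is $\eps>0$ such that, in each of the regions
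\[
\begin{array}{c|l|c|c}
j&\text{region}&E&(e_1,e_2)\\\hline
1&t\ge1,\ X\ge1&X^{-q_-}t^{-1-q_+}&(1/X,\,1/t)\\
2&t\ge1,\ X\le1&X^{1+p}\,t^{-1-q_+}&(X,\,1/t)\\
3&t\le1,\ X\ge1&X^{-q_-}t^{p}&(1/X,\,t)\\
4&X\le1,\ r\ge2&t\,r^{1-p}&(X,\,1/r)\\
5&t\le1,\ r\le1/2&t\,r^{1+p}&(r,\,t)
\end{array}
\]
we have
\begin{equation}\label{asym}
g(t,x)=G(x)\,E\,\Bigl[C_j+u_j(e_1)+v_j(e_2)+O\bigl((e_1e_2)^\eps\bigr)\Bigr],
\end{equation}
where $|u_j(e)|+|v_j(e)|\le Ce^\eps$. If $\omega$ is simple, all five constants $C_j$ are nonzero. In every case $C_4,C_5\ne0$, $C_3\neq0$ if $\lambda>1$, and $C_2\ne0$ if $\lambda<1$.

There is at most one fundamental solution in $\cX_{\sigma,\sigma'}$ whenever $-\nu<\sigma\le\sigma'<\min(\nu,\omega)$ if $\lambda>1$, and whenever $0<\sigma\le\sigma'<\nu$ if $\lambda<1$.

Conversely, let $\lambda>1$ and let $\sigma>0$ be small. If $\cX_\sigma$ contains a unique fundamental solution $g$, and $g/G$ has a finite limit as $x\to\infty$ for every $t>0$, then \eqref{H} holds.
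\end{theo}

The five regions, together with that of \eqref{d1}, cover all $t,x>0$. The last theorem concerns the validity of \eqref{H}.

\begin{theo}\label{T3}
(i) Condition \eqref{H} holds if
\begin{equation}\label{M}
|x\partial_xK-y\partial_yK|\le K .
\end{equation}
If in addition $\lambda=1$, then $D=-\phi''(0)/2$ is positive and, uniformly in $x$, as $t\to\infty$,
\begin{equation}\label{gauss}
x^2g(t,x)=\frac1{\sqrt{4\pi Dt}}\exp\Bigl(-\frac{(\log x-\phi'(0)t)^2}{4Dt}\Bigr)+O(1/t).
\end{equation}

(ii) Let $k(y)=\sum_{j=0}^Nk_jy^{-\theta_j}$ with all $k_j>0$, and put $\nu_j=\frac12-\theta_j$. Then \eqref{M} holds. The zeros of $\phi$ in $\Re z>0$ are simple. They are $z=1$ and one point in each interval $(\nu_{j-1},\nu_j)$, $1\le j\le N$. For $\lambda\ne1$, $\omega$ is either simple or infinite.

(iii) There are $M_1,M_2>0$ such that the kernel
\[
K(x,y)=(xy)^{\lambda/2}\bigl(1+M_1e^{-M_2\log^2(x/y)}\bigr)
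\]
has $\kappa(\sigma)<0$ for all small $\sigma>0$. Hence existence in $\cX_\sigma$ fails for every $\lambda>1$, and uniqueness fails for every $\lambda<1$.
\end{theo}

\begin{rem}
For $K=(xy)^{\lambda/2}$ we have $\gamma=\nu=\frac12$ and $S(y)=y^{-3/2}e^{-\pi/y}$ for $y>0$. Moreover $\omega=1$, unless $1/|\lambda-1|\in\NN$, in which case $\omega=\infty$. Even in the range \eqref{prod}, the theorems improve the main theorem of \cite{EV} (we use the notation of its arXiv version) in four respects.
\begin{itemize}
\item The bound $t^{1-2\delta}|x-1|^{\delta-3/2}$ holds with $\delta=0$. By \eqref{d2} this is optimal.
\item The coefficient of $x^{-(3+\lambda)/2}$ is asymptotic to $C_3t^{1/(\lambda-1)}$ as $t\to0$, with $C_3\ne0$. In particular the constant $a_4$ of \cite{EV} is zero.
\item The self-similar profile $\varphi_1$ of \cite{EV} vanishes identically if and only if $\lambda=1+1/n$ with $n\in\NN$. For these $\lambda$ the solution decays faster than any power of $t$.
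\item Uniqueness holds for all power-like behaviours at zero and infinity for which $L(g)$ converges.
\end{itemize}
\end{rem}

\begin{rem}
Let $K=x^\alpha y^\beta+x^\beta y^\alpha$ with $0<\alpha-\beta<1$. The first positive zero of $\phi$ is the root $z_1\in(\nu,\gamma)$ of
\[
\Gamma(-\gamma)\Gamma(z-\nu)+\Gamma(-\nu)\Gamma(z-\gamma)=0,\qquad \gamma=1-\nu=\tfrac12(1+\alpha-\beta).
\]
We have $\omega=z_1$ unless $(z_1-\nu)/|a|\in\NN$. For $\lambda>1$ the tail $\lim_{x\to\infty}g/G$ then decays exactly like $t^{-1-z_1/a}$. As $\alpha-\beta\to0$, $z_1$ tends to $\frac12$, whereas $\omega\ge1$ for $\alpha=\beta$. The rate found in \cite{EV} is therefore special to the product kernel.
\end{rem}

\subsection{Mellin variables.}

Let $a\ne0$. We use the variable $r=x^a$ and write
\begin{gather*}
g(t,x)=|a|\,G(x)P(t,r),\qquad \psi(x)=x^{1+a}v(r),\qquad \Phi(s)=\phi(as),\\
\jp{P,v}=\int_0^\infty Pv\,\frac{dr}r,\qquad \tilde v(s)=\int_0^\infty v\,r^{s}\frac{dr}r .
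\end{gather*}
Then $\int g\psi\,dx=\jp{P,v}$. Writing $\psi$ as a superposition of the powers $x^{1-as}$, we find $L^*\psi=-x^{1+a}\cB v$, where
\begin{equation}\label{B}
\cB v(r)=\frac1{2\pi i}\int_{\Re s=c}\Phi(s)\,\tilde v(s+1)\,r^{-s}ds,\qquad |c|<p .
\end{equation}
The weak formulation becomes
\begin{equation}\label{weak}
\int_0^T\jp{P,\partial_tv-\cB v}\,dt+v(0,1)=0 .
\end{equation}
The class $\cX_\sigma$ corresponds to the weight $r^{-c}$ with $c=\sigma/a$.

\section{The auxiliary function.}\label{S3}

\begin{prop}\label{symb}
The function $\phi$ extends meromorphically to $\mathbb C$. Its poles are real and simple, and $\pm\nu$ are among them. On $(-\nu,\nu)$ we have $\phi(z)/z>0$, including at $z=0$. In every vertical strip, as $|\Im z|\to\infty$,
\begin{equation}\label{symbas}
\phi(z)=bz^\gamma(1+o(1)),\qquad \phi^{(n)}(z)=O(|z|^{\gamma-n}).
\end{equation}
Finally, with $\Pi(u)=e^{2u}\ell(e^u)$,
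\begin{equation}\label{LK}
\phi(z)=\int_{\mathbb R}(1-e^{-zu})\,\Pi(u)\,du,\qquad|\Re z|<\nu .
\end{equation}
\end{prop}

The proof is in the Appendix. By \eqref{symbas}, $\phi$ has finitely many zeros in each vertical strip. Since it has none in $(0,\nu]$, a simple $\omega$ is larger than $\nu$.

\subsection{Proof of Theorem \ref{T3}, (i).}

Condition \eqref{M} says that $|yk'|\le k/2$. Hence $y\,m(y)$ is nonincreasing, and therefore positive. Since $m(1/x)=x^3m(x)$, we have for $x=e^u>1$
\[
\Pi(u)+\Pi(-u)=x^2\Bigl[m(x-1)-\frac{x+1}x\,m(x)\Bigr]\ge x^2m(x)\Bigl[\frac x{x-1}-\frac{x+1}x\Bigr]>0 .
\]
By \eqref{LK},
\[
\Re\phi(i\xi)=\int_0^\infty(1-\cos\xi u)\bigl(\Pi(u)+\Pi(-u)\bigr)du>0\qquad(\xi\ne0),
\]
and $\phi''(0)=-\int u^2\Pi\,du<0$. For small $\sigma$ there are no zeros in $0<\Re z\le\sigma$. We may therefore compute $\kappa(\sigma)$ along the quarter circle from $\sigma$ to $i\sigma$, followed by the imaginary axis. On the arc $\arg\phi$ is close to $\arg z$. On the axis it stays in $(-\frac\pi2,\frac\pi2)$. So its limit is $\pi\gamma/2$, which proves \eqref{H}. Formula \eqref{gauss} is proved in Section \ref{Sone}. \qed

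\subsection{Proof of Theorem \ref{T3}, (ii).}

By symmetry $|\theta_j|\le\theta_0<\frac12$, and \eqref{M} follows. The analytic continuation of Euler's Beta integral gives
\begin{equation}\label{explicit}
\phi(z)=\frac{\Gamma(z-\nu_0)}{\Gamma(z-1)}R(z),\qquad R(z)=\sum_{j=0}^Nk_j|\Gamma(\nu_j-1)|\frac{\Gamma(z-\nu_j)}{\Gamma(z-\nu_0)},
\end{equation}
where $0<\nu_0<\dots<\nu_N<1$. In $\Re z>0$ the first factor vanishes only at $z=1$. If $N=0$, $R$ is a positive constant.

Let $N\ge1$ and $\Im z>0$. Then
\[
\frac d{du}\arg\Gamma(z-u)=-\sum_{n\ge0}\frac{\Im z}{|z-u+n|^2}<0 .
\]
The total decrease over $0\le u\le1$ is $\int_{-1}^\infty\Im z\,|z+u|^{-2}du<\pi$. Hence every term of $R$ with $j\ge1$ has negative imaginary part. It follows that $R$ has only real zeros, and that $R'<0$ on the real axis away from the poles. The positive poles of $R$ are $\nu_1,\dots,\nu_N$. Also $R(\nu_0)>0$, and $R>0$ on $(\nu_N,\infty)$. This gives the stated zeros.

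The points with $d(z)>0$ are therefore real and discrete. At the first one, $d(z)\le\ord_z\phi\le1$. So $\omega$ is simple if it is finite. \qed

\subsection{Proof of Theorem \ref{T3}, (iii).}

As suggested by \cite{HNV}, we concentrate the kernel near the diagonal. Let $\phi_\eps$ be the integral \eqref{phi} for
\[
k_\eps(y)=(2\eps\sqrt\pi)^{-1}\exp\bigl(-\log^2y/4\eps^2\bigr).
\]
With $y=e^{\eps u}$ and $\varrho(u)=(2\sqrt\pi)^{-1}e^{-u^2/4}$,
\[
\phi_\eps(z)=\int\varrho(u)\,y^{-1/2}\bigl[1+y^{1-z}-(1+y)^{1-z}\bigr]du .
\]
We claim that, as $\eps\to0$, uniformly in $0\le\Re z\le\frac13$,
\begin{equation}\label{diag}
\phi_\eps(z)=1+w^4-2^{1-z}w+o(1),\qquad w=\exp\bigl(-\eps^2(\Im z)^2/4\bigr).
\end{equation}
Indeed, the moduli of the three terms converge in $L^1(\varrho\,du)$ to $1$, $1$ and $2^{1-\Re z}$. In the third term we change to the variable $u'=\frac2\eps\log\frac{1+y}2$. The image of $\varrho\,du$ has a density that converges to $\varrho$ pointwise, and hence in $L^1$ by Scheff\'e's lemma. The Fourier transforms thus converge uniformly. Since $\int\varrho(u)e^{-i\xi u}du=e^{-\xi^2}$, \eqref{diag} follows.

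Now $\max_{w>0}2w/(1+w^4)=3^{3/4}/2<2^{1/3}$. So for small $\eps$, $\Re\phi_\eps$ has a positive lower bound on $\Re z=\frac13$. Next let $\xi_n=2\pi n/\log2$, and choose $\eps_n$ so that $w=\frac34$ at $\Im z=\xi_n$. Then, locally uniformly,
\[
\phi_{\eps_n}(z+i\xi_n)\to\tfrac{337}{256}-\tfrac32\,2^{-z}.
\]
The limit vanishes at $z=\log_2\frac{384}{337}\in(0,\frac13)$. By Hurwitz's theorem we can fix $\eps$ such that, in addition, $\phi_\eps$ has a zero in $0<\Re z<\frac13$.

The function $k=\eta+k_\eps$ is admissible for $\eta>0$. Its symbol is $\phi_\eps+\eta\phi_*$, where $\phi_*$ is the symbol of $k\equiv1$. By \eqref{symbas}, $\Re\phi_*$ is bounded below on $\Re z=\frac13$. For small $\eta$ the zero therefore persists, and the real part stays positive on that line, so that $\kappa(\frac13)=0$. By the argument principle, $2(\kappa(\frac13)-\kappa(\sigma))$ is the number of zeros in $\sigma<\Re z<\frac13$. Hence $\kappa(\sigma)<0$ for small $\sigma$. Dividing $k$ by $\eta$ does not change $\kappa$, and Theorem \ref{T1} gives the last assertion. \qed

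\section{On the solutions of $W(s+1)=\Phi(s)W(s)$.}\label{S4}

Let $a\ne0$, let $\sigma$ be as in Theorem \ref{T1}, and put $c=\sigma/a$. Choose $\delta\in(0,\frac12)$ so that $[c-\delta,c+\delta]\subset(-p,p)$ and $\Phi\ne0$ for $|\Re s-c|\le\delta$. We set
\[
I_0=(c-\delta,\,c+1+\delta),\qquad \vartheta=\operatorname{sgn}(a)\Bigl(\frac{\pi\gamma}2+2\pi\kappa(\sigma)\Bigr).
\]

\begin{prop}\label{PW}
There is a meromorphic function $W$, real on the real axis and without zeros or poles for $\Re s\in I_0$, such that
\begin{equation}\label{W}
W(s+1)=\Phi(s)W(s).
\end{equation}
In each vertical strip it has finitely many zeros and poles, and $\Lambda=W'/W$ satisfies, as $\Im s\to\pm\infty$,
\begin{equation}\label{Lam}
\Lambda(s)=\log\bigl(b|as|^\gamma\bigr)\pm i\vartheta+o(1),\qquad \Lambda^{(n)}(s)=O(|s|^{-n})\quad(n\ge1).
\end{equation}
In particular $\log|W(s)|=-(\vartheta+o(1))|\Im s|$.
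\end{prop}

\begin{proof}
Take the branch of $\log\Phi$ in $|\Re s-c|\le\delta$ that is real at $c$. By \eqref{symbas} it satisfies \eqref{Lam}. For $|c'-c|<\delta$ and $c'<\Re s<c'+1$, define
\[
\Lambda(s)=\frac\pi{2i}\int_{\Re\eta=c'}\frac{\log\Phi(\eta)}{\sin^2\pi(s-\eta)}\,d\eta .
\]
By Cauchy's theorem these functions fit together, and $\Lambda$ is holomorphic for $\Re s\in I_0$. The kernel depends only on $s-\eta$, has integral one and decays exponentially. So $\Lambda$ inherits \eqref{Lam} on closed substrips.

For $|\Re s-c|<\delta$, the residue at $\eta=s$ gives $\Lambda(s+1)-\Lambda(s)=\Phi'(s)/\Phi(s)$. Therefore $\int_s^{s+1}\Lambda-\log\Phi(s)$ is constant, and letting $\Im s\to+\infty$ shows that it is zero. Thus $W(s)=\exp\int_c^s\Lambda$ solves \eqref{W}, and \eqref{W} continues it to $\mathbb C$. Since $(\Phi'/\Phi)^{(n)}=O(|s|^{-n-1})$, the estimates \eqref{Lam} pass to every strip.
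\end{proof}

All our estimates come from the following bound on
\[
F(s,\zeta)=\Gamma(\zeta-s)\,\frac{W(s)}{W(\zeta)} .
\]

\begin{lem}\label{key}
Let $\kappa(\sigma)=0$ and $\mu=\pi(1-\gamma)/4$. Let $s$ and $w$ range over vertical strips. Suppose that $s$ stays at a positive distance from the poles of $W$, $s+w$ from its zeros, and $w$ from $-\NN_0$. Then for $n\ge0$
\[
\Bigl|\frac{d^n}{ds^n}F(s,s+w)\Bigr|\le C_n\jp s^{-\gamma\Re w-n}e^{-\mu|\Im w|}.
\]
\end{lem}

\begin{proof}
For a large $R$, put $\Omega(x+iy)=|W(x+i\max(|y|,R))|$. Then $|W|\le C\Omega$ away from the poles, and $|W|\ge\Omega/C$ away from the zeros. By \eqref{Lam},
\[
\partial_x\log\Omega=\gamma\log\jp y+O(1),\qquad |\partial_y\log\Omega|\le\frac{\pi\gamma+\mu}2 .
\]
We go horizontally from $s$ to $s+\Re w$, and then vertically to $s+w$. This gives
\[
\Bigl|\frac{W(s)}{W(s+w)}\Bigr|\le C\jp s^{-\gamma\Re w}e^{(\pi\gamma+\mu)|\Im w|/2}.
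\]
The $n$-th derivative in $s$ obeys the same bound times $C\jp w^n\jp s^{-n}$. If $|\Im s|\le2|w|+2R$, this is Cauchy's inequality. Otherwise it holds because, by \eqref{Lam}, the $j$-th derivative of the logarithm of the quotient is
\[
\Lambda^{(j-1)}(s)-\Lambda^{(j-1)}(s+w)=O(|w|\,|s|^{-j}).
\]
Finally $|\Gamma(w)|\le C\jp w^Ce^{-\pi|\Im w|/2}$, and $\frac\pi2-\frac{\pi\gamma+\mu}2=\frac32\mu$.
\end{proof}

\section{Solving (\ref{lin}).}\label{S5}

We prove Theorem \ref{T1}. Until Section \ref{Sone} we assume $a\ne0$. The following standard fact is proved in the Appendix.

\begin{lem}\label{osc}
Suppose that $|Y^{(n)}(s)|\le C_n\jp s^{e-n}$ on $\Re s=\rho$, for all $n\geq0$. For $r\ne1$ the limit
\[
\check Y(r)=\lim_{\eta\downarrow0}\frac1{2\pi i}\int_{\Re s=\rho}e^{\eta s^2}Y(s)\,r^sds
\]
exists. It satisfies $|\check Y(r)|\le Cr^\rho$ for $r\notin(\frac12,2)$. If $e>0$, it also satisfies $|\check Y(r)|\le Cr^\rho|\log r|^{-1-e}$ for all $r\ne1$. The constant $C$ is a fixed multiple of the sum of finitely many $C_n$.
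\end{lem}

\subsection{The representation formula.}

Let $\kappa(\sigma)=0$. Let $I\subset(-\infty,1+p)$ and $J\subset(-p,\infty)$ be bounded open intervals containing $[c,c+1]$, such that $W$ is holomorphic for $\Re s\in I$ and $1/W$ is holomorphic for $\Re\zeta\in J$. One possible choice is $I=J=I_0$. For $\Re s=\rho\in I$, $\tau\in J$ and $\rho-\tau\notin\NN_0$ we define
\begin{equation}\label{Htau}
H_\tau(t,s)=\frac1{2\pi i}\int_{\Re\zeta=\tau}t^{s-\zeta}F(s,\zeta)\,d\zeta .
\end{equation}
Putting $\zeta=s+w$ and using Lemma \ref{key}, we get
\begin{equation}\label{H1}
|\partial_s^nH_\tau(t,s)|\le C_n\bigl(t\jp s^\gamma\bigr)^{\rho-\tau}\jp s^{-n}.
\end{equation}

If $\tau>\rho$, $H_\tau$ does not depend on $\tau$, and we call it $H$. In that case, for every $N$,
\begin{equation}\label{H2}
|H(t,s)|\le C_N\bigl(t\jp s^\gamma\bigr)^{\rho-\tau}\bigl(\min(t,1)\jp s^\gamma\bigr)^{-N}.
\end{equation}
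To see this, take $R$ so large that $W\ne0$ for $|\Im\zeta|\ge R$ and $\tau\le\Re\zeta\le\tau+N$. Move the two half lines $|\Im\zeta|\ge R$ of the contour to $\Re\zeta=\tau+N$, joining them to the rest by horizontal segments. By Lemma \ref{key}, the half lines contribute $O((t\jp s^\gamma)^{\rho-\tau-N})$. The bounded part contributes
\[
O\bigl(t^{\rho-\tau}\min(t,1)^{-N}e^{-\mu|\Im s|}\bigr).
\]
This proves \eqref{H2}. The same bound holds for $(t\partial_t)^jH$.

Crossing the pole $\zeta=s$ gives
\begin{equation}\label{H3}
H=1+H_\tau\qquad\text{if }\tau<\Re s<\tau+1 .
\end{equation}
Together with \eqref{H1} and \eqref{H2}, this shows that on $\Re s=c$ we have $H\to1$ as $t\to0$, and
\begin{equation}\label{H4}
|H(t,s)|\le C_N\bigl(1+t\jp s^\gamma\bigr)^{-N},\qquad t\le1 .
\end{equation}
Differentiating \eqref{Htau} with $\tau>\Re s+1$, and using \eqref{W} and $\Gamma(w+1)=w\Gamma(w)$, we obtain
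\begin{equation}\label{Heq}
\partial_tH(t,s+1)=-\Phi(s)H(t,s),\qquad|\Re s-c|<\delta .
\end{equation}

We now define
\[
P(t,r)=\frac1{2\pi i}\int_{\Re s=c}H(t,s)\,r^sds .
\]
By \eqref{H2} this function is smooth for $t>0$, and the line may be moved within $I_0$. For $v\in C_c^\infty(0,\infty)$ we have $\jp{P,v}=\frac1{2\pi i}\int H\tilde v\,ds$. On $\Re s=c$ this tends to $v(1)$ as $t\to0$. Differentiating it on $\Re s=c+1$ and using \eqref{Heq}, we get $\frac d{dt}\jp{P,v}=-\jp{P,\cB v}$. So $P$ satisfies \eqref{weak}, once we know that it belongs to the required class.

Let $P_{\rho,\tau}(t,r)$ be the transform of $H_\tau(t,\cdot)$ on $\Re s=\rho$, in the sense of Lemma \ref{osc}. It is the limit of the absolutely convergent integrals
\begin{equation}\label{double}
\frac1{(2\pi i)^2}\int_{\Re s=\rho}\int_{\Re\zeta=\tau}e^{\eta s^2}X^st^{-\zeta}F(s,\zeta)\,d\zeta\,ds ,
\end{equation}
in which all shifts of contours below are performed. By \eqref{H1}, \eqref{H2} and Lemma \ref{osc},
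\begin{equation}\label{Pbound}
|P_{\rho,\tau}|\le CX^\rho t^{-\tau}\qquad\text{if }r\notin(\tfrac12,2),\ \text{ or if }\rho<\tau\text{ and }t\ge1 .
\end{equation}
These definitions and bounds also apply to lines outside $I$ and $J$ that avoid the poles of $W$ and $1/W$, respectively.

For $1\le n<1+2p$, let $\ell_n(r)$ be the transform of $\Phi(s-1)\cdots\Phi(s-n)$ on a line in the strip $n-p<\Re s<1+p$. This product is holomorphic in the strip. On its boundary it has at most simple poles, at $n-p$ and $1+p$. Crossing them gives, for some $\eps>0$ and constants $b_n^\pm$,
\begin{equation}\label{elln}
\ell_n=r^{n-p}\bigl(b_n^-+O(r^{-\eps})\bigr)\ \ (r\ge2),\qquad \ell_n=r^{1+p}\bigl(b_n^++O(r^{\eps})\bigr)\ \ (r\le\tfrac12).
\end{equation}
By \eqref{LK}, for $x\ne1$,
\begin{equation}\label{ell1}
-|a|\,G(x)\,\ell_1(x^a)=\ell(x).
\end{equation}

\begin{lem}\label{master}
If $\rho\in I$, $\tau\in J$, $\rho-\tau\notin\NN_0$ and $r\ne1$, then
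\[
P(t,r)=\sum_{1\le n<\rho-\tau}\frac{(-t)^n}{n!}\,\ell_n(r)+P_{\rho,\tau}(t,r).
\]
\end{lem}

\begin{proof}
The lines $\rho-\tau=n$, $n\in\NN_0$, cut the rectangle $I\times J$ into convex pieces. By Cauchy's theorem, \eqref{double} is constant on each piece. On the piece $\rho<\tau$ its limit is $P$. Lowering $\tau$ across the $n$-th line produces the residue at $\zeta=s-n$, which is the transform of
\[
\frac{(-t)^n}{n!}\frac{W(s)}{W(s-n)}=\frac{(-t)^n}{n!}\,\Phi(s-1)\cdots\Phi(s-n).
\]
At the crossing, $\rho=\tau+n$ lies in $(n-p,1+p)$. The term $n=0$ is the transform of $1$, which vanishes for $r\ne1$.
\end{proof}

\subsection{Behaviour as $t\to0$ near $x=1$.}

We apply Lemma \ref{master} with $\rho=c+1+\frac\delta2$ and $\tau=c-\frac\delta2$. Then \eqref{H1}, Lemma \ref{osc} and \eqref{ell1} give \eqref{d2} with $\eps=\delta$. This implies \eqref{d1} for $|x-1|\ge t^{1/\gamma}$. For the remaining $x$ we integrate \eqref{H4}, which gives $|g|\le Ct^{-1/\gamma}$.

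Next take $\rho=c\pm\frac\delta2$ and $\tau=\rho-\frac\delta4$. By \eqref{Pbound}, $|P|\le Ct^{\delta/4}r^{c\pm\delta/2}$ for $r\notin(\frac12,2)$. Together with \eqref{d1}, this shows that $g\in\cX_\sigma$ for every $T$.

To find the profile, fix a real $\xi\ne0$ and let $as=\sigma+i\xi t^{-1/\gamma}$. By \eqref{Lam}, for each $w$ with $\Re w=1$, as $t\to0$,
\[
t^{-w}\frac{W(s)}{W(s+w)}=\exp\Bigl(-w\log t-\int_s^{s+w}\Lambda\Bigr)\longrightarrow\bigl(b(i\xi)^\gamma\bigr)^{-w}.
\]
Lemma \ref{key} allows us to pass to the limit in \eqref{Htau}. Since $\frac1{2\pi i}\int\Gamma(w)Z^{-w}dw=e^{-Z}$ for $\Re Z>0$, we get $H(t,s)\to\exp(-b(i\xi)^\gamma)$. By \eqref{H4} and dominated convergence,
\[
t^{1/\gamma}g(t,1+t^{1/\gamma}y)\longrightarrow\frac1{2\pi}\int_{\mathbb R}e^{i\xi y-b(i\xi)^\gamma}d\xi=S(y),
\]
locally uniformly in $y$.

\subsection{Uniqueness.}

The next lemma makes no assumption on $\kappa$.

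\begin{lem}\label{dual}
Let $-p<c_1\le c_2<p$. Let $P$ solve \eqref{weak}, with
\[
\int_0^T\!\!\int_0^\infty|P|\min(r^{-c_1},r^{-c_2})\,\frac{dr}r\,dt<\infty .
\]
Let $V(t,\zeta)$ be continuous for $t\in[0,T]$, and holomorphic in a strip slightly wider than $c_1\le\Re\zeta\le c_2+1$. Suppose that it is $O(\jp\zeta^{-N})$ there for every $N$, uniformly in $t$, and that
\begin{equation}\label{Veq}
\partial_tV(t,\zeta)=-\Phi(\zeta)V(t,\zeta+1),\qquad t>0,\quad c_1\le\Re\zeta\le c_2 .
\end{equation}
Define $v(t,\cdot)$ by $\tilde v=V$. Then $\jp{P(t),v(0)}=v(t,1)$ for almost every $t\in(0,T)$.
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(0,T)$ and $u(t,r)=\int_0^\infty\eta(t+t')\,v(t',r)\,dt'$. By \eqref{B} and \eqref{Veq},
\[
\partial_tu-\cB u=-\eta(t)\,v(0).
\]
So the claim follows if $u$ can be used in \eqref{weak}. Let $u_R=u\,\chi(R^{-1}\log r)$, where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. The functions $(r\partial_r)^nu$ and $\partial_tu$ are $O(r^{-\tau})$ for all $\tau$ in a neighbourhood of $[c_1,c_2+1]$, uniformly in $t$. Hence the Mellin transform of $u-u_R$, multiplied by any power of $\jp\zeta$, tends to zero uniformly on the lines $\Re\zeta=c_i+1$. By \eqref{B}, $r^{c_i}\cB(u-u_R)\to0$ uniformly for $i=1,2$. The same is true of $r^{c_i}\partial_t(u-u_R)$. We may thus let $R\to\infty$ in \eqref{weak}.
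\end{proof}

\begin{prop}\label{uniq}
Let $\kappa(\sigma)=0$. Suppose that $c_1\le c_2$, $[c_1,c_2+1]\subset J$ and $c_2+1<\sup I$. Then \eqref{weak} has at most one solution with the integrability of Lemma \ref{dual}.
\end{prop}

\begin{proof}
Let $v_0\in C_c^\infty(0,\infty)$. For $\Re\zeta\in J$, choose $\rho\in I$ with $\rho-\Re\zeta\notin\NN_0$, and put
\begin{multline*}
V(t,\zeta)=\sum_{0\le n<\rho-\Re\zeta}\frac{(-t)^n}{n!}\,\tilde v_0(\zeta+n)\prod_{j=0}^{n-1}\Phi(\zeta+j)\\
+\frac1{2\pi i}\int_{\Re s=\rho}\tilde v_0(s)\,t^{s-\zeta}F(s,\zeta)\,ds .
\end{multline*}
By the residue theorem $V$ does not depend on $\rho$. It is therefore holomorphic for $\Re\zeta\in J$. By Lemma \ref{key} and the rapid decay of $\tilde v_0$, it decays rapidly in $\Im\zeta$.

If $\Re\zeta<\sup I$ we may take $\rho>\Re\zeta$. Then the bounds are uniform for $t\le T$, and $V(0,\zeta)=\tilde v_0(\zeta)$. If $\Re\zeta$ is close to $c$ we may take $\rho<\Re\zeta$. Then the sum is empty, and \eqref{Veq} follows from \eqref{W} by differentiation. It extends to the other $\zeta$ by analytic continuation. By Lemma \ref{dual}, every solution satisfies $\jp{P(t),v_0}=v(t,1)$. This determines $P$.
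\end{proof}

Taking $I=J=I_0$ and $c_1=c_2=c$ completes the proof of Theorem \ref{T1} (iii) for $\lambda\ne1$.

\subsection{The case $\kappa(\sigma)\ne0$.}

Now $|\vartheta|\ge2\pi-\frac{\pi\gamma}2>\frac{3\pi}2$, and $\vartheta$ has the sign of $a\kappa(\sigma)$. Fix $N>|c|+3$. In vertical strips, $\cos(\pi s)/\Gamma(N+1\pm s)$ is $O(\jp s^Ce^{3\pi|\Im s|/2})$.

Suppose that $\vartheta>0$. By Proposition \ref{PW},
\[
H_0(t,s)=\frac{t^{N+s}\cos(\pi s)\,W(s)}{\Gamma(N+1+s)}
\]
is holomorphic and exponentially decaying for $\Re s\in I_0$. It solves \eqref{Heq} and vanishes at $t=0$. Its inverse transform is real, smooth and nonzero, and is $O(r^{c\pm\delta/2})$ for bounded $t$. This proves (ii).

Suppose that $\vartheta<0$. Then
\[
V_0(t,\zeta)=\frac{t^{N-\zeta}\cos(\pi\zeta)}{W(\zeta)\,\Gamma(N+1-\zeta)}
\]
decays exponentially and satisfies the hypotheses of Lemma \ref{dual} with $c_1=c_2=c$. Moreover $V_0(0,\cdot)=0$. Its inverse transform has the form $t^Nf(tr)$, where $f$ is nonzero and, by the exponential decay, real analytic on $(0,\infty)$. If there were a fundamental solution in $\cX_\sigma$, Lemma \ref{dual} would give $f=0$ on $(0,T)$. This contradiction proves (i).

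\subsection{The case $\lambda=1$.}\label{Sone}

Here there is no shift. We take $r=x$, $g=GP$ and $\widetilde{\cB v}=\phi\tilde v$, and define $P$ as the inverse transform of $H=e^{-t\phi(s)}$ on any line $\Re s=\rho\in(-\nu,\nu)$. Since $\gamma<1$, \eqref{symbas} gives $\Re\phi\ge\jp s^\gamma/C-C$ there. For $t\le T$ we obtain \eqref{H4}, and also
\[
|\partial_s^n(H-1)|\le C_nt\jp s^{\gamma-n},\qquad|\partial_s^n(H-1+t\phi)|\le C_nt^2\jp s^{2\gamma-n}.
\]
Lemma \ref{osc} now gives \eqref{d1}, \eqref{d2} and $g\in\cX_\sigma$ as before. The limit $S$ follows from \eqref{symbas}. Uniqueness follows from the proof of Lemma \ref{dual}, with $V=e^{-t\phi}\tilde v_0$. This finishes the proof of Theorem \ref{T1}.

Under \eqref{M} we have $\Re\phi(i\xi)\ge\min(\xi^2,|\xi|^\gamma)/C$, by Section \ref{S3}. Hence for $|\xi|\le1$
\[
\bigl|e^{-t\phi(i\xi)}-e^{-t(i\phi'(0)\xi+D\xi^2)}\bigr|\le Ct|\xi|^3e^{-t\xi^2/C}.
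\]
The range $|\xi|\ge1$ contributes an exponentially small amount. Fourier inversion on $\rho=0$ gives \eqref{gauss}. \qed

\section{Estimates on the function $g(t,x)$.}\label{S6}

We prove Theorem \ref{T2}. Assume \eqref{H}, and take $\sigma$ so small that $|c|<1$, $\sigma<|a|q_-+|a|q_+$, and $\phi\neq0$ in $0<\Re z\le\sigma$.

\subsection{Zeros and poles of $W$.}

By \eqref{W}, $W$ has no zeros or poles in $0<\Re s\le1$ if $a>0$, and none in $0\le\Re s<1$ if $a<0$. Every other point is connected to this strip by
\begin{equation}\label{iter}
W(s)=W(s-n)\prod_{j=1}^n\Phi(s-j),\qquad\frac1{W(\zeta)}=\frac1{W(\zeta+n)}\prod_{j=0}^{n-1}\Phi(\zeta+j).
\end{equation}
In particular, $\ord_{s+1}W=d(as)$ if $a>0$ and $\Re s>0$, while $\ord_sW=-d(as)$ if $a<0$ and $\Re s<0$. We may therefore take
\[
I=(-q_-,\,1+p),\qquad J=(-p,\,1+q_+).
\]
On the boundary lines of these strips, $W$ and $1/W$ respectively have at most simple poles, and only at the real points. There is a pole at $-q_-$ (for $W$) and at $1+q_+$ (for $1/W$), except at an end point where $\omega$ has been replaced by a smaller number. Proposition \ref{uniq} now gives the uniqueness statement.

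In what follows $\eps>0$ is so small that there is no other pole within $3\eps$ of the boundary lines.

\subsection{The regions 1, 2 and 3.}

Write $E=X^{s_0}t^{-\zeta_0}$. Then $(s_0,\zeta_0)$ is a corner of $I\times J$. The part of regions 2 and 3 where $\frac12\le r\le2$ is compact, so we may disregard it. We apply Lemma \ref{master} at a point within $2\eps$ of the corner. Then we move the two lines in \eqref{double}, one after the other, to the outside of the rectangle.

Suppose first that $s_0-\zeta_0\notin\NN_0$. For small $\eps$ no pole of the Gamma function is met. Moving $\tau$ across $\zeta_0$ produces a constant multiple of
\begin{equation}\label{profile}
t^{-\zeta_0}\int_{\Re s=\rho}X^s\,\Gamma(\zeta_0-s)W(s)\,ds .
\end{equation}
This integral converges absolutely by Proposition \ref{PW}, since $|\vartheta|<\frac\pi2$. Moving its line across $s_0$ shows that the term equals $E\,[C+u(e_1)]$, with $u=O(e_1^\eps)$ and
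\begin{equation}\label{const}
C=\pm\,\Gamma(\zeta_0-s_0)\,\Res_{s_0}W\,\Res_{\zeta_0}(1/W).
\end{equation}
Moving $\rho$ across $s_0$ in the remaining double integral produces a constant multiple of
\[
X^{s_0}\int_{\Re\zeta=\tau}t^{-\zeta}\,\frac{\Gamma(\zeta-s_0)}{W(\zeta)}\,d\zeta=E\,v(e_2),\qquad v=O(e_2^\eps),
\]
because $\tau$ now lies outside $J$. By \eqref{Pbound}, what remains is $E\cdot O((e_1e_2)^\eps)$.

Suppose next that $s_0-\zeta_0\in\NN_0$. This can happen only in regions 2 and 3, where both lines move in the same direction. We claim that one of the two poles is then absent.
\begin{itemize}
\item If the corner involves $\omega$, then $s_0-\zeta_0=(\nu-\omega)/|a|$. A simple $\omega$ exceeds $\nu$. So $\omega$ has been replaced by a smaller number, and there is no pole at that end point.
\item Otherwise $s_0-\zeta_0=p\in\NN$. Then the factor $\Phi(0)=0$ in \eqref{iter} cancels the pole coming from $\Phi(\pm p)$.
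\end{itemize}
We first move the line that meets no pole, from distance $\eps$ inside to distance $2\eps$ outside. We then move the other line, from $2\eps$ inside to $\eps$ outside. Throughout, $\rho-\tau\ne s_0-\zeta_0$, so no pole of the Gamma function is met. The only possible residue is of the form $E\,u(e_1)$ or $E\,v(e_2)$, and the remainder is bounded as before.

It remains to consider the terms $t^n\ell_n$ of Lemma \ref{master}, for which $n\le s_0-\zeta_0$. They do not occur in region 1. By \eqref{elln} they equal
\[
E\,e_2^{\,s_0-\zeta_0-n}\bigl[b_n^++O((e_1e_2)^\eps)\bigr]\quad\text{and}\quad
E\,e_1^{\,s_0-\zeta_0-n}\bigl[b_n^-+O((e_1e_2)^\eps)\bigr]
\]
in regions 2 and 3 respectively. After decreasing $\eps$, all terms have the form required in \eqref{asym}.

\begin{rem}
For $t\ge1$ the self-similar profile is, up to a constant, the integral in \eqref{profile} with $\rho=\frac12$. Moving the line further gives its complete expansions at zero and at infinity. For the kernel \eqref{prod} the next poles are $s=-1$ and $s=2+p$, so the relative corrections are $O(1/X)$ and $O(X)$.
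\end{rem}

\subsection{The regions 4 and 5.}

In region 4, $E=X^{1-p}t^p$ and $t=e_1e_2$. Fix $\rho\in I$ with $\rho>1-p$ and $\rho+p\notin\NN$. Apply Lemma \ref{master} with $\tau=-p+\eps$, and then move $\tau$ to $-p-\eps$. The residue is $t^p$ times a function of $X$ which is $O(X^\rho)$. The remainder is $O(X^\rho t^{p+\eps})$. By \eqref{elln},
\[
t^n\ell_n=E\,e_1^{n-1}\bigl[b_n^-+O(e_2^\eps)\bigr],
\]
where the bracket depends only on $e_2$. This gives \eqref{asym}, and the constant comes from $n=1$.

In region 5, fix $\tau\in J$ with $\tau<p$ and $p-\tau\notin\NN$. Move $\rho$ from $1+p-\eps$ to $1+p+\eps$. The residue is $E$ times a function of $t$ which is $O(t^{p-\tau})$. The remainder is $E\cdot O(t^{p-\tau}X^\eps)$. Also
\[
t^n\ell_n=E\,e_2^{n-1}\bigl[b_n^++O(e_1^\eps)\bigr],
\]
and \eqref{asym} follows again.

We have $\ell(x)\sim-k_0x^{-1-\gamma}$ at zero and $\ell(x)\sim k_0(1+\nu)x^{-2-\nu}$ at infinity. So \eqref{ell1} gives $\{C_4,C_5\}=\{-k_0,\ k_0(1+\nu)\}$.

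\subsection{The constants $C_1$, $C_2$ and $C_3$.}

Let $a>0$. We move only the line in $s$, with $\tau=\frac12$, and find
\begin{equation}\label{A}
\lim_{r\to\infty}P(t,r)=\frac{\Res_0W}{2\pi i}\int_{\Re\zeta=1/2}t^{-\zeta}\,\frac{\Gamma(\zeta)}{W(\zeta)}\,d\zeta .
\end{equation}
By \eqref{iter},
\[
\frac{\Gamma(\zeta)}{W(\zeta)}=\frac{\Gamma(\zeta+n)}{W(\zeta+n)}\prod_{j=0}^{n-1}\frac{\Phi(\zeta+j)}{\zeta+j}.
\]
Now $\Phi(s)/s$ is holomorphic for $|\Re s|<p$ and has no zero in $(-p,p)$. Hence $\Gamma/W$ is holomorphic in $-p<\Re\zeta\le\frac12$. Taking $n$ with $n-p\in(0,1]$, we see that it has a simple pole with nonzero residue at $-p$. Thus \eqref{A} is asymptotic to a nonzero multiple of $t^p$ as $t\to0$, which means that $C_3\ne0$.

If $\omega$ is simple, $C_1$ and $C_2$ are $|a|$ times \eqref{const}, with $\zeta_0-s_0>0$. Both residues are nonzero. For $s_0=1+p$ this follows from \eqref{iter}, because $\Phi\ne0$ on $(0,p)$.

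Let $a<0$. Moving only the line in $\zeta$ across $1$, at fixed $X$, we see that $\lim_{t\to\infty}tP$ is a nonzero multiple of
\[
\int_{\Re s=1/2}X^s\,\Gamma(1-s)W(s)\,ds .
\]
By \eqref{iter},
\[
\Gamma(1-s)W(s)=\Gamma(1+n-s)\,W(s-n)\prod_{j=1}^n\frac{\Phi(s-j)}{j-s}.
\]
As before, the first singularity to the right is a simple pole at $1+p$ with nonzero residue. So $C_2\ne0$. If $\omega$ is simple, then $C_1,C_3\ne0$ by \eqref{const}, because $\Phi\ne0$ on $(-p,0)$.

\subsection{Necessity of (H).}

Let $a>0$, and assume the hypotheses of the last statement of Theorem \ref{T2}. By Theorem \ref{T1}, $\kappa(\sigma)=0$. Suppose that $\Phi(s_1)=0$ at an imaginary point $s_1\ne0$. Then $W$ is holomorphic in $0<\Re s\le c+1$ and has a pole at $s_1$. For $0<\Re s\le c$,
\[
\int_0^\infty P(t,r)\,r^{-s}\frac{dr}r=H(t,s)=\frac{t^sW(s)}{2\pi i}\int_{\Re\zeta=c+1}t^{-\zeta}\,\frac{\Gamma(\zeta-s)}{W(\zeta)}\,d\zeta .
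\]
The last integral is holomorphic near $s_1$. By the injectivity of the Mellin transform, it is nonzero at $s_1$ for some $t$. For this $t$, $H(t,\cdot)$ has a pole at $s_1$.

On the other hand, $P(t,r)=O(r^{c+1})$ at zero, and $P(t,r)$ has a finite limit at infinity. Since $s_1\ne0$, this implies that $\eta H(t,s_1+\eta)\to0$ as $\eta\downarrow0$. This contradiction proves \eqref{H}, and completes the proof of Theorem \ref{T2}. \qed

\section{Particle fluxes.}\label{S7}

\begin{prop}
Assume \eqref{H}, and let $M(t)=\int_0^\infty x\,g(t,x)\,dx$. If $\lambda\le1$, then $M\equiv1$. If $\lambda>1$ and $A(t)=\lim_{x\to\infty}g(t,x)/G(x)$, then
\[
M'(t)=-\phi'(0)A(t),\qquad\phi'(0)\int_0^\infty A(t)\,dt=1 .
\]
\end{prop}

\begin{proof}
For $\lambda=1$, $M=e^{-t\phi(0)}=1$. Let $\lambda\ne1$. By Theorem \ref{T2}, the integral $\int Pr^{-s}\,dr/r$ converges for $\Re s\in I$, and it continues $H(t,s)$ analytically. By \eqref{H3},
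\[
M(t)=H(t,1)=1+H_{1/2}(t,1).
\]
If $a<0$, the last term vanishes because $W(1)=0$.

If $a>0$, \eqref{H1} gives $M(0^+)=1$, and with $\tau>1$ it gives $M(\infty)=0$. Equation \eqref{Heq} extends to $0<s\le c$. As $s\downarrow0$ we have $sH(t,s)\to\lim_{r\to\infty}P=A(t)/a$ and $\Phi(s)/s\to a\phi'(0)$. Hence $M'=-\phi'(0)A$, and integration in time gives the last identity.
\end{proof}

For $K=(xy)^{\lambda/2}$, \eqref{explicit} gives $\phi'(0)=4\pi$. When $\lambda>1$ and $\omega$ is simple, $M(t)$ is asymptotic to a nonzero multiple of $t^{-\omega/a}$.

\section{Appendix: two technical proofs.}

\noindent\textbf{Proof of Lemma \ref{osc}.}
The factors $e^{\eta s^2}$, $0<\eta\le1$, satisfy the hypothesis with $e=0$, uniformly in $\eta$. Integrate by parts $N>e+1$ times. The limit then exists by dominated convergence, and is $O(r^\rho|\log r|^{-N})$. This gives the first bound, and also the second when $|\log r|\ge1$. If $e>0$ and $|\log r|<1$, split the integral smoothly at $|\Im s|=1/|\log r|$. Estimate the inner part directly, and integrate by parts in the outer part. Each is $O(|\log r|^{-1-e})$. \qed

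\medskip
\noindent\textbf{Proof of Proposition \ref{symb}.}
For real $z\neq0$ the bracket in \eqref{phi} has the sign of $z$. Also
\[
\phi'(0)=\int_0^\infty m(y)\bigl[(1+y)\log(1+y)-y\log y\bigr]dy>0 .
\]
With $f(x)=x-x^{1-z}$, the bracket equals $f(1+y)-f(y)$. Integrating over $y<R$, we obtain
\[
\int_0^R\ell f\,dx+\int_R^{R+1}m(x-1)f(x)\,dx .
\]
The last term tends to zero as $R\to\infty$, since $m(x)=O(x^{-1-\nu})$. This proves \eqref{LK}.

Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. The function $(1-\chi)\Pi$ is smooth. At $\pm\infty$ it has differentiable expansions in real exponentials, whose leading terms are $k_0(1+\nu)e^{-\nu u}$ at $+\infty$ and $-k_0e^{\nu u}$ at $-\infty$. We subtract finitely many of these terms and integrate by parts. This shows that its contribution to \eqref{LK} is a constant plus a meromorphic function. That function has real simple poles, among them $\pm\nu$, and it decays rapidly in vertical strips together with its derivatives.

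The contribution of $\chi\Pi$ is entire. Near $u=0$ we have, for some $\gamma'\in(0,\gamma)$,
\[
\Pi(u)=k_0u^{-1-\gamma}\mathbf 1_{u>0}+O(|u|^{-1-\gamma'}),\qquad|\Pi^{(j)}(u)|\le C_j|u|^{-1-\gamma-j}.
\]
Let $z=\sigma+i\xi$ with $\sigma$ bounded. Replacing $e^{-zu}$ by $e^{-i\xi u}$ changes the integral by $O(1)$. The error term in $\Pi$ contributes $O(|\xi|^{\gamma'})$. The main term gives
\[
k_0\int_0^\infty(1-e^{-i\xi u})\,u^{-1-\gamma}du+O(1)=b\,(i\xi)^\gamma+O(1).
\]
For $n\ge1$ the $n$-th derivative is $\pm\int u^ne^{-zu}\chi\Pi\,du$. We split it smoothly at $|u|=1/|\xi|$ and integrate by parts in the outer part. Both parts are $O(|\xi|^{\gamma-n})$. This proves \eqref{symbas}. \qed

\end{document}
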